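\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The exact ground-state energy of the regularized pseudoharmonic oscillator from its divergent cutoff expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a harmonic oscillator with an attractive inverse-square interaction of strength $\alpha<0$, made constant within a distance $\delta$ of the origin. For $-1/4\le\alpha<0$, Boyack \emph{et al.} found the ground-state energy $-2c_0/\delta^2+O(\delta^2)$ as $\delta\to0$. We show that, for every $\alpha<0$ and every $\delta>0$, the remainder is given exactly by a Stieltjes function of $\delta^4$. The small-cutoff series diverges, but its Pad\'e approximants converge monotonically to the exact energy from above and below, and its Borel sum is exact, however large the cutoff is. For $\alpha<-1/4$ every level collapses onto the origin. We obtain the limiting wave function of each collapsing level, its expansion to all orders, and the large-order behaviour of the coefficients, including the prefactor. We also prove that the Stieltjes property fails for all sufficiently high levels, in contrast to the anharmonic oscillator.
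\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

An attractive inverse-square potential contains no length, so its bound states depend on what is done at the origin~\cite{Case,Essin,Nguyen}. A harmonic term supplies the length $x_0=\sqrt{\hbar/(m\omega)}$ and produces the pseudoharmonic oscillator,
\begin{equation}
V(x)=\frac12m\omega^2x^2+\frac{\hbar^2}{2m}\frac{\alpha}{x^2}.
\end{equation}
Boyack, Bhuiyan, Su, and Marsiglio~\cite{BBSM} regularized this potential by setting it equal to $V(\delta x_0)$ for $|x|\le\delta x_0$. For $-1/4\le\alpha<0$ they found a ground state with no counterpart in the singular problem. Its energy is
\begin{equation}
\label{eq:BBSM}
\frac{E_0}{\hbar\omega}=-\frac{2c_0}{\delta^2}+O(\delta^2),\qquad\delta\to0,
\end{equation}
where $c_0$ solves a transcendental equation. They left open the behaviour of the ground state and of the eigenfunctions for $\alpha<-1/4$.

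The singular oscillator has since been revisited using power series~\cite{Fernandez} and self-adjoint extensions~\cite{Khelashvili}. The regime $\alpha<-1/4$ also occurs for Efimov states in a trap, where the zero-range spectrum is known~\cite{Jonsell,Werner} and finite-range effects have been studied~\cite{Portegies}. In this regime the effective boundary condition cycles with the logarithm of the cutoff; Ref.~\cite{Hu} gives a recent operator formulation. To our knowledge, neither the higher terms in Eq.~\eqref{eq:BBSM} nor their relation to the energy at finite $\delta$ have been determined.

The closest results of that kind concern anharmonic oscillators. Loeffel, Martin, Simon, and Wightman~\cite{LMSW,Simon} showed that every level of the quartic oscillator is analytic in the cut plane of the coupling, and deduced that its Pad\'e approximants converge. Grecchi and Martinez~\cite{GM} did the same for the cubic oscillator. Borel summability was established in Ref.~\cite{GGS}, and the link between large orders and tunnelling is due to Bender and Wu~\cite{BW} (see also Ref.~\cite{HS}). Reference~\cite{Vrscay} applies these ideas to a Coulomb well with a confining perturbation. The proofs in Refs.~\cite{LMSW,GM} label each level by counting complex zeros of an entire eigenfunction. That argument is not available for the regularized potential, which has kinks at $x=\pm\delta x_0$.

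In this paper we prove three results, of which the first is the main one.
\begin{enumerate}
\item[(i)] For every $\alpha<0$ and every $\delta>0$,
\begin{equation}
\label{eq:Main}
\frac{E_0}{\hbar\omega}=-\frac{2c_0}{\delta^2}+\frac{\delta^2}{2}\left[1+\mathcal S(\delta^4)\right],\qquad
\mathcal S(g)=\frac2\pi\int_0^\infty\frac{\gamma_0(\Omega)\,d\Omega}{\Omega(\Omega^2+g)},
\end{equation}
where $\gamma_0$ is independent of $\delta$ and $0<\gamma_0(\Omega)<\Omega$. The Pad\'e approximants to the expansion of $\mathcal S$ give convergent upper and lower bounds on $E_0$, and the Borel sum is exact, at every cutoff.
\item[(ii)] The levels whose energy tends to $-\infty$ as $\delta\to0$ are the ground state when $-1/4\le\alpha<0$, and all levels when $\alpha<-1/4$. Each has an expansion in $\delta^4$ whose coefficients grow according to Eq.~\eqref{eq:LargeOrder}, and which is Borel summable for small $\delta$.
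\item[(iii)] For each $\alpha<0$, only finitely many of the functions $\delta^2E_j$ can be continued analytically to the cut plane of $\delta^4$.
\end{enumerate}
In place of counting zeros, we label the ground state on the cut itself, where it becomes the only even resonance whose modulus decreases monotonically. Continuation in $\alpha$ then excludes branch points away from the cut.

Section~\ref{sec:Reg} sets up the eigenvalue condition for a complex cutoff. Result (ii) is derived in Sec.~\ref{sec:Small}, result (i) in Sec.~\ref{sec:GS}, and result (iii) in Sec.~\ref{sec:High}. Section~\ref{sec:Conclusion} contains a summary, and the longer calculations are collected in five Appendices.

\section{Regularized potential}
\label{sec:Reg}

\subsection{Eigenvalue condition}

We measure lengths in units of the cutoff and define
\begin{equation}
\label{eq:Defs}
t=\frac{x}{\delta x_0},\quad\beta=-\alpha>0,\quad h=\delta^2,\quad g=h^2,\quad\frac{E}{\hbar\omega}=\frac{w+g-\beta}{2h}.
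\end{equation}
The Schr\"odinger equation takes the form
\begin{equation}
\label{eq:SE}
-\psi''+W\psi=w\psi,\qquad
W(t)=\begin{cases}0,&|t|\le1,\\ \beta(1-t^{-2})+g(t^2-1),&|t|\ge1.\end{cases}
\end{equation}
For $g>0$ its eigenvalues are $w_0(g)<w_1(g)<\cdots$, and level $j$ has parity $(-1)^j$.

We allow $h$ to range over $\mathbb H=\{h\neq0:\re h\ge0\}$. The interior of $\mathbb H$ corresponds to the cut plane $g\in\mathbb C\setminus(-\infty,0]$. The values $h=\pm i\Omega$, with $\Omega>0$, correspond to the upper and lower edges of the cut. At complex $t$, $W$ always means the second line of Eq.~\eqref{eq:SE}.

Let $q^2=w$, $k^2=\beta-g-w$, and $s=\sqrt{1/4-\beta}$, so that $s$ is imaginary for $\alpha<-1/4$. Denote by $u$ the even or odd solution of Eq.~\eqref{eq:SE} that equals $\cos qt$ or $q^{-1}\sin qt$ for $|t|\le1$. For $t\ge1$ the relevant solution is
\begin{equation}
\chi(t)=h^{s/2}t^{1/2+s}e^{-ht^2/2}U(a,1+s,ht^2),\qquad a=\frac{1+s}{2}+\frac{k^2}{4h},
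\end{equation}
where $U$ is the Tricomi function (Chap.~13 of Ref.~\cite{DLMF}). It is even in $s$ by Kummer's transformation. As $t\to\infty$ with $|\arg(ht^2)|\le\pi$,
\begin{equation}
\label{eq:Asym}
\chi=(ht)^{-1/2}(ht^2)^{-k^2/(4h)}e^{-ht^2/2}\left[1+O(t^{-2})\right],\qquad
-\frac{\chi'}{\chi}=ht+\frac{h+k^2}{2ht}+O(t^{-3}),
\end{equation}
locally uniformly in the parameters. Thus $\chi$ decays on the real axis when $\re h>0$, and it is a pure travelling wave when $h=\pm i\Omega$.

Writing $[f_1,f_2]=f_1f_2'-f_1'f_2$, the eigenvalue condition for each parity is
\begin{equation}
F(w,h)\equiv[u,\chi]_{t=1}=0.
\end{equation}
The function $F$ is entire in $w$ and $\beta$, holomorphic in $h$ near $\mathbb H$, and satisfies $F(\bar w,\bar h)=\overline{F(w,h)}$ for real $\beta$. At an eigenvalue with $h>0$ we have $u=\lambda\chi$ for $t\ge1$. Differentiating Eq.~\eqref{eq:SE} in $w$ gives $[\partial_wu,u]'=u^2$ and $[\chi,\partial_w\chi]'=-\chi^2$, whence
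\begin{equation}
\label{eq:Simple}
\partial_wF=\frac1\lambda\int_0^\infty u^2dt\neq0 .
\end{equation}

We often use two consequences of the implicit function theorem. A continuous family of simple zeros is holomorphic in $h$. Two such families that agree at one point of a connected set agree on all of it.

\subsection{The limiting problem}

At $g=0$, Eq.~\eqref{eq:SE} has continuous spectrum $[\beta,\infty)$. We write its eigenvalues as $q_j^2=\beta-k_j^2$, with $k_j>0$. The normalized eigenfunctions $\phi_j$ are proportional to $u$ for $|t|\le1$, and
\begin{equation}
\label{eq:Phi}
\phi_j(t)=N_j\sqrt t\,K_s(k_jt),\qquad t\ge1 .
\end{equation}
The matching condition is
\begin{equation}
\label{eq:kj}
\frac12+\frac{k_jK_s'(k_j)}{K_s(k_j)}=\begin{cases}-q_j\tan q_j,&j\text{ even},\\ q_j\cot q_j,&j\text{ odd}.\end{cases}
\end{equation}
For $j=0$ this is the equation of Ref.~\cite{BBSM}, with $c_0=k_0^2/4$. We use the same definition of $c_0$ for all $\alpha<0$.

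By Sturm's theorem, the eigenvalues of each parity are counted by the zeros of $u$ on $t>0$ at $w=\beta$. The exterior solutions are then $t^{1/2\pm s}$, or $\sqrt t$ and $\sqrt t\ln t$ if $s=0$. For $\beta>1/4$ they oscillate, so there are infinitely many eigenvalues.

For $\beta\le1/4$ there is one zero if $u'(1)/u(1)<1/2-s$, and none otherwise. The even solution has $u'(1)<0$, while the odd one has $u'(1)/u(1)\ge\frac12\cot\frac12>\frac12$. Hence only $j=0$ occurs. Since $W$ increases with $g$, the other levels then have $w_j(g)\ge\beta$ and positive energy.

\section{Bound states for small cutoff}
\label{sec:Small}

In this section $j=0$ if $-1/4\le\alpha<0$, and $j$ is any fixed index if $\alpha<-1/4$.

\subsection{Energy eigenvalues and wave functions}

The solution $\Phi=2^sh^{s/2}\Gamma(a)\chi$ has a finite limit as $h\to0$. Appendix~\ref{App:Expansion} shows that $\Phi(1)$ and $\Phi'(1)$ have asymptotic expansions in powers of $g$, uniformly for $h\in\mathbb H$ and $w$ near $q_j^2$, and locally uniformly in $\beta$. The leading term is $\Phi=2k^s\sqrt tK_s(kt)$.

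For small $h$, the function $\widetilde F=[u,\Phi]_{t=1}$ is a nonvanishing multiple of $F$ near $q_j^2$. At $h=0$ it has a simple zero at $q_j^2$, by the calculation in Eq.~\eqref{eq:Simple}. Rouch\'e's theorem then gives $r>0$ such that $F$ has exactly one zero near $q_j^2$ for $h\in\mathbb H$, $|h|\le r$. This zero is simple and jointly continuous in $h$ and $\beta$.

For real $h$ this zero is $w_j(g)$, because the min-max principle with trial functions $\phi_0,\dots,\phi_j$ gives $0\le w_j(g)-q_j^2\le Cg$. Solving $\widetilde F=0$ order by order, we obtain
\begin{equation}
\label{eq:Series}
w_j(g)\sim q_j^2+\sum_{n\ge1}b_{j,n}g^n,\qquad
\frac{E_j}{\hbar\omega}\sim-\frac{k_j^2}{2\delta^2}+\frac{\delta^2}{2}+\frac12\sum_{n\ge1}b_{j,n}\delta^{4n-2}.
\end{equation}

Once $k_j$ is known, each $b_{j,n}$ requires only finitely many algebraic steps (Appendix~\ref{App:Expansion}). For the ground state, let $\mu=q_0\tan q_0$ and $D=\mu^2+\mu+q_0^2$. Appendix~\ref{App:First} gives
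\begin{equation}
\label{eq:b1}
b_{0,1}=\frac{q_0^2}{\beta}\left[\frac{3+4\beta}{6k_0^2}+\frac{2\mu+3}{3D}-\frac23\right],\qquad
N_0^2=\frac{q_0^2k_0^2}{\beta DK_s(k_0)^2}.
\end{equation}
The coefficient of $\delta^2$ in Eq.~\eqref{eq:BBSM} is therefore $(1+b_{0,1})/2$.

For real $h$, $\Phi$ is bounded by an exponentially decaying function of $t$ that is independent of $h$ (Appendix~\ref{App:Expansion}). By dominated convergence, the normalized eigenfunctions $\psi_j(x)$, with a suitable sign, obey
\begin{equation}
\sqrt{\delta x_0}\,\psi_j(\delta x_0t)\to\phi_j(t)\quad\text{in }L^2(\mathbb R).
\end{equation}
For $\alpha<-1/4$, the probability density of every level, even or odd, thus tends to a Dirac delta function. The pure exponential given for the ground state in Ref.~\cite{BBSM} is the form taken by the tail of $\phi_0$. The full profile keeps the Bessel function, since its argument $k_0t$ does not grow as $\delta\to0$.

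\subsection{Large-order behaviour and Borel sum}

On the cut the oscillator is inverted and the level acquires a width. Let $\gamma_j(\Omega)=\im w_j$ at $h=i\Omega$. In Appendix~\ref{App:Width} we derive
\begin{equation}
\label{eq:Width}
\gamma_j(\Omega)=\pi N_j^2e^{-S_j/\Omega}\left[1+O(\Omega)\right],\qquad S_j=\frac{\pi k_j^2}{2}.
\end{equation}
Following Refs.~\cite{Simon,BW}, we apply Cauchy's formula to the bounded function $(w_j-q_j^2)/g$ on the cut disc $|g|<r^2$. This gives
\begin{equation}
\label{eq:Local}
w_j(g)=q_j^2+\frac{2g}{\pi}\int_0^r\frac{\gamma_j(\Omega)\,d\Omega}{\Omega(\Omega^2+g)}+\sum_{n\ge1}R_ng^n,\qquad|R_n|\le Cr^{-2n},
\end{equation}
where the last term comes from the circle $|g|=r^2$. Thus $b_{j,n}=(-1)^{n+1}\frac2\pi\int_0^r\gamma_j\Omega^{-2n-1}d\Omega+R_n$. Inserting Eq.~\eqref{eq:Width}, we find
\begin{equation}
\label{eq:LargeOrder}
b_{j,n}=(-1)^{n+1}\,2N_j^2\,(2n-1)!\left(\frac{2}{\pi k_j^2}\right)^{2n}\left[1+O\!\left(\frac1n\right)\right].
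\end{equation}
The series in Eq.~\eqref{eq:Series} therefore diverges for every $\delta\neq0$.

Its Borel transform is
\begin{equation}
\label{eq:BorelT}
\mathcal B_j(\zeta)\equiv\sum_{n\ge1}\frac{b_{j,n}\zeta^{2n}}{(2n)!}
=\frac2\pi\int_0^r\left(1-\cos\frac\zeta\Omega\right)\gamma_j(\Omega)\frac{d\Omega}{\Omega}+\sum_{n\ge1}\frac{R_n\zeta^{2n}}{(2n)!}.
\end{equation}
The right-hand side is holomorphic for $|\im\zeta|<S_j$ and is $O(e^{|\zeta|/r})$ on the real axis. Since $\int_0^\infty e^{-\tau}[1-\cos(h\tau/\Omega)]d\tau=g/(\Omega^2+g)$, Eq.~\eqref{eq:Local} gives
\begin{equation}
\label{eq:Borel}
w_j=q_j^2+\int_0^\infty e^{-\tau}\mathcal B_j(\delta^2\tau)\,d\tau,\qquad\delta^2<r .
\end{equation}
This completes the proof of result (ii).

\section{Ground-state solution for arbitrary cutoff}
\label{sec:GS}

We now show that one may take $r=\infty$ for the ground state. Throughout this section $F$ refers to even parity.

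\subsection{Large cutoff or strong attraction}
\label{sec:Stiff}

When $|g|+\beta$ is large, the exterior region acts as a hard wall. Appendix~\ref{App:Wall} shows that $\chi(1)\ne0$ in this regime and that
\begin{equation}
\label{eq:Wall}
\re\left[-\chi'(1)/\chi(1)\right]\to+\infty\quad\text{as}\quad|g|+\beta\to\infty,
\end{equation}
uniformly for $h\in\mathbb H$ and $|w|\le6$. Hence $F/\chi'(1)\to\cos\sqrt w$ uniformly on this disc.

For large $|g|+\beta$ there is consequently exactly one zero of $F$ in $|w|\le6$. It is simple and tends to $\pi^2/4$, and we call it the \emph{box zero}. For real $h$ it is the ground state, since $0<w_0<\pi^2/4$ by the variational principle. In particular,
\begin{equation}
\frac{E_0}{\hbar\omega}=\frac{\alpha+\pi^2/4+o(1)}{2\delta^2}+\frac{\delta^2}{2},\qquad\alpha\to-\infty,
\end{equation}
where the term $o(1)$ is uniform in $\delta>0$.

\subsection{Monotone resonances}
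\label{sec:Monotone}

Let $h=i\Omega$, so that $W$ is real on the real axis. Let $w$ be any zero of $F$, and put $\gamma=\im w$ and $\psi=u$. Equation~\eqref{eq:SE} gives
\begin{equation}
-\im(\bar\psi\psi')(t)=\gamma\int_0^t|\psi|^2dt'.
\end{equation}
By Eq.~\eqref{eq:Asym} the left-hand side is positive for large $t$. Therefore $\gamma>0$, and $\psi$ has no real zeros. Writing $-\psi'/\psi=A+iB$ with $A$ and $B$ real, we have $A(0)=B(0)=0$ and
\begin{align}
\label{eq:Riccati}
A'&=A^2-B^2-W+\re w,& B'&=2AB+\gamma,\\
\label{eq:Tail}
A&=\frac{\Omega-\gamma}{2\Omega t}+O(t^{-3}),& B&=\Omega t+O(t^{-1}).
\end{align}
Moreover $B>0$ for $t>0$. With $q=q'+iq''$ and $q',q''>0$, the interior solution gives
\begin{equation}
\label{eq:Interior}
2A|\psi|^2=q'\sin2q't-q''\sinh2q''t,\qquad0\le t\le1 .
\end{equation}

We call the zero \emph{monotone} if $A\ge0$ for all $t\ge0$, that is, if $|\psi|$ never increases away from the origin. Our aim is to show that, for all $\Omega,\beta>0$, there is exactly one monotone zero and that it is simple.

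\subsubsection{An integral identity}

Choose $t_0\ge1$ and $B_0,B_1>0$. Put $y=t-t_0$ and
\begin{equation}
L=i(B_0+B_1y),\qquad P=W-w-L^2+L'.
\end{equation}
We continue the exterior solution along the path $B_0y+B_1y^2/2=-i\tau$, with $\tau\ge0$. On this path $dt/d\tau=1/L$ and
\begin{equation}
\label{eq:Path}
L=i\sqrt{B_0^2-2iB_1\tau},\qquad y=\frac{-2i\tau}{B_0+\sqrt{B_0^2-2iB_1\tau}}.
\end{equation}
For $\tau>0$ it follows that
\begin{equation}
\label{eq:Args}
\frac\pi4<\arg L<\frac\pi2,\qquad-\frac\pi2<\arg y<-\frac\pi4 .
\end{equation}
The path goes to infinity in the direction $\arg t=-\pi/4$, where $\psi$ decays as a Gaussian. By Eq.~\eqref{eq:SE},
\begin{equation}
\frac{d}{d\tau}\left[(\psi'+L\psi)\bar\psi\right]=L|\psi_\tau+\psi|^2+\frac PL|\psi|^2 .
\end{equation}
Integrating and taking the real part, we obtain
\begin{equation}
\label{eq:Identity}
A(t_0)|\psi(t_0)|^2=\int_0^\infty\left[(\re L)\,|\psi_\tau+\psi|^2+\re\!\left(\frac PL\right)|\psi|^2\right]d\tau .
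\end{equation}
This is a variant of Hille's Green transform~\cite{Hille}. Since $\re L>0$, it shows that $A(t_0)>0$ whenever $\re(P/L)\ge0$ on the path.

\subsubsection{Strict monotonicity}

Suppose that $w$ is monotone. Then Eq.~\eqref{eq:Interior} forces $q''<q'<\pi/2$, so that
\begin{equation}
\label{eq:Bounded}
|w|<\pi^2/2<6,\qquad A'(0)=\re w>0 .
\end{equation}
The right-hand side of Eq.~\eqref{eq:Interior} is now strictly concave, and therefore $A>0$ on $(0,1)$. From Eq.~\eqref{eq:Riccati}, $B-\gamma t=2\int_0^tAB\,dt'$ is positive and nondecreasing. Comparison with Eq.~\eqref{eq:Tail} gives
\begin{equation}
\label{eq:gamma}
\gamma<\Omega .
\end{equation}

Assume that $A(t_0)=0$ at some $t_0\ge1$. Since $A$ is nonnegative and continuously differentiable, $A'(t_0)=0$ and $A''(t_0^+)\ge0$. Take $B_0=B(t_0)>\gamma t_0$ and $B_1=\gamma$. Equation~\eqref{eq:Riccati} then gives $P(t_0)=0$ and
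\begin{equation}
f\equiv A''(t_0^+)=-W'(t_0^+)-2B_0\gamma\ge0 .
\end{equation}
Hence $P=W(t)-W(t_0)+2B_0\gamma y+\gamma^2y^2$. Inserting the form of $W$, we have exactly
\begin{equation}
\label{eq:P}
P=-fy-(\Omega^2-\gamma^2)y^2-\frac{\beta}{t_0^3}\,\frac{y^2(2t+t_0)}{t^2}.
\end{equation}
Appendix~\ref{App:Phases} shows that each of these three terms, divided by $L$, has nonnegative real part. Equation~\eqref{eq:Identity} then gives $A(t_0)>0$, which is a contradiction.

A monotone zero therefore has $A'(0)>0$, $A>0$ for $t>0$, and $\lim_{t\to\infty}tA>0$. These conditions survive small changes of the zero and of $(\Omega,\beta)$. On a bounded interval this follows from the continuous dependence of $A$ and $A'$ on the parameters, and at large $t$ it follows from the uniformity of Eq.~\eqref{eq:Tail}.

\subsubsection{Number of monotone zeros}

Zeros close to a monotone zero are thus monotone. Zeros close to a non-monotone zero are non-monotone, because $A<0$ somewhere. All monotone zeros obey the bound \eqref{eq:Bounded}. By Rouch\'e's theorem, their number, counted with multiplicity, is locally constant in $(\Omega,\beta)$. It is therefore the same for all $\Omega,\beta>0$.

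To find this number, fix $\beta$ and take $\Omega$ large. The box zero is then the only candidate. For any $t_0\ge1$, choose $B_0=\Omega t_0$ and $B_1=\Omega$, so that $L=i\Omega t$ and
\begin{equation}
P=\Omega^2+i\Omega+\beta(1-t^{-2})-w .
\end{equation}
Since $|t|\ge1$ on the path, $P$ lies in the first quadrant when $\Omega>2\beta+6$. Equations~\eqref{eq:Args} and \eqref{eq:Identity} then give $A>0$ on $[1,\infty)$.

As $q$ is close to $\pi/2$, positivity of Eq.~\eqref{eq:Interior} at $t=1$ requires $q'<\pi/2$. Concavity then gives $A\ge0$ on $[0,1]$, so the box zero is monotone.

The number is therefore one. For all $\Omega,\beta>0$ there is a unique monotone zero $w_*(\Omega,\beta)$. It is simple, and it depends continuously on both parameters.

\subsection{Continuation in the interaction strength}

Let $\mathcal G$ be the set of $\beta>0$ for which $w_0$ extends from $h>0$ to a continuous family of simple zeros of $F$ on all of $\mathbb H$. By Sec.~\ref{sec:Stiff}, $\mathcal G$ contains all large $\beta$. We show that it is open and closed in $(0,\infty)$.

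Restrict $\beta$ to a small closed interval. There are then radii $r<R$ such that the extension exists for $|h|\le r$, by Sec.~\ref{sec:Small}, and for $|h|\ge R$, by Sec.~\ref{sec:Stiff}. In both regions it is jointly continuous in $h$ and $\beta$. It remains to consider the compact half annulus $\mathcal A=\{h\in\mathbb H:r\le|h|\le R\}$.

A continuous family of simple zeros on $\mathcal A$ persists under a small change of $\beta$. It remains the ground state for real $h$, because $w_0$ is continuous in $\beta$. Thus $\mathcal G$ is open.

Now let $\beta_n\in\mathcal G$ tend to $\beta$, with extensions $w^{(n)}$. On the two arcs of $\partial\mathcal A$, these are the families already constructed. At $h=iR$, both $w^{(n)}$ and $w_*(R,\beta_n)$ equal the box zero. Hence $w^{(n)}=w_*$ on the whole upper straight edge of $\mathcal A$, and $w^{(n)}=\overline{w_*}$ on the lower one. It follows that $w^{(n)}$ converges uniformly on $\partial\mathcal A$ to a family of simple zeros.

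By the maximum principle, $w^{(n)}$ converges uniformly on $\mathcal A$ to a family of zeros that extends $w_0$. The holomorphic functions $\partial_wF(w^{(n)}(h),h)$ do not vanish, so their moduli are smallest on $\partial\mathcal A$. There they are bounded below independently of $n$. The limiting zeros are therefore simple throughout $\mathcal A$, and $\beta\in\mathcal G$.

We conclude that $\mathcal G=(0,\infty)$. For every $\alpha<0$, the function $w_0(g)$ is holomorphic and bounded in the cut plane, and it is continuous up to both edges of the cut. On the upper edge it equals $w_*$, so that $0<\gamma_0(\Omega)<\Omega$ by Eq.~\eqref{eq:gamma}.

\subsection{Energy eigenvalue}

We can now send $r\to\infty$ in Eq.~\eqref{eq:Local}. The circle does not contribute, since $w_0$ is bounded. This gives $w_0=q_0^2+g\mathcal S(g)$, which is Eq.~\eqref{eq:Main}. Expanding at $g=0$, and letting $g\to\infty$, we obtain the sum rules
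\begin{equation}
\label{eq:Moments}
(-1)^{n+1}b_{0,n}=\frac2\pi\int_0^\infty\frac{\gamma_0\,d\Omega}{\Omega^{2n+1}},\qquad
\Delta\equiv\frac{\pi^2}{4}-q_0^2=\frac2\pi\int_0^\infty\frac{\gamma_0\,d\Omega}{\Omega}.
\end{equation}
Equations~\eqref{eq:BorelT} and \eqref{eq:Borel} now hold with $r=\infty$ and $R_n=0$. On the real axis $0\le\mathcal B_0\le2\Delta$, so the Borel integral converges to the exact energy for every $\delta>0$.

For the Pad\'e approximants we use Stieltjes' theorem (Chap.~5 of Ref.~\cite{Baker}). Let $\mathcal S(g)=\int_0^\infty d\sigma(\xi)/(1+g\xi)$, where $\sigma$ is a positive measure with infinite support and finite moments $\sigma_n$. Let $[N'/N]$ be the approximant whose numerator and denominator have degrees $N'$ and $N$. For $g>0$, the $[N-1/N]$ are increasing lower bounds on $\mathcal S$, and the $[N/N]$ are decreasing upper bounds. If $\sum_n\sigma_n^{-1/(2n)}=\infty$, both sequences converge to $\mathcal S$.

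In our case $\xi=\Omega^{-2}$ and $\sigma_n=|b_{0,n+1}|$. By Eq.~\eqref{eq:LargeOrder}, $\sigma_n^{-1/(2n)}\sim eS_0/(2n)$, so the sum diverges. For all $\alpha<0$, $\delta>0$, and $N\ge1$ we therefore have
\begin{equation}
\label{eq:Pade}
[N-1/N](\delta^4)<\frac{2}{\delta^2}\left(\frac{E_0}{\hbar\omega}+\frac{2c_0}{\delta^2}\right)-1<[N/N](\delta^4),
\end{equation}
and both bounds converge monotonically to the exact value. This proves result (i).

A simple explicit bound also follows. The difference $w_0-q_0^2$ is the integral of the concave function $g\xi/(1+g\xi)$ against a measure of mass $\Delta$ and first moment $b_{0,1}$. Jensen's inequality gives
\begin{equation}
\frac{\delta^2}{2}<\frac{E_0}{\hbar\omega}+\frac{2c_0}{\delta^2}<\frac{\delta^2}{2}\left(1+\frac{b_{0,1}}{1+b_{0,1}\delta^4/\Delta}\right),
\end{equation}
with $b_{0,1}$ from Eq.~\eqref{eq:b1}. The upper bound has the correct $\delta^2$ term as $\delta\to0$ and the correct $\delta^{-2}$ term as $\delta\to\infty$.

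\section{Highly excited states}
\label{sec:High}

Reflection from the kinks adds a small, rapidly oscillating term to a high level. We now show that this term is incompatible with analyticity in the cut plane.

Fix $\beta$, and suppose that infinitely many $w_j$ continue holomorphically to the cut plane. We may assume that they all have the same parity. Each continuation remains a zero of $F$, so it has a square-integrable eigenfunction. Normalizing this function gives
\begin{equation}
\im w_j=\im g\int_{|t|>1}(t^2-1)|\psi|^2dt .
\end{equation}
Hence $z_j(G)=w_j(j^2G)/j^2$ maps the cut plane into itself.

For $1\le G\le2$, Dirichlet conditions at $t=\pm1$ and Neumann conditions at $t=\pm2$ give the bounds $\pi^2/16\le z_j\le\pi^2$. By Montel's theorem, a subsequence of the $z_j$ converges on $[1,2]$, with all derivatives, to a function $z(G)$.

For $t\ge1$ the equation is $\chi''=[-p^2+\beta(1-t^{-2})]\chi$, where $p=j\sqrt{z_j-G(t^2-1)}$. It has one simple turning point $t_*$. The decaying solution of such an equation has an Airy expansion to all orders in $1/j$, which may be differentiated and is uniform for $(G,z_j)$ in compact sets (Chap.~11 of Ref.~\cite{Olver}). In the allowed region it gives, up to a common factor,
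\begin{equation}
\chi=p^{-1/2}\left[\cos\theta+O(j^{-2})\right],\qquad
\chi'=p^{1/2}\left[\sin\theta-\frac{p'}{2p^2}\cos\theta+O(j^{-2})\right].
\end{equation}
Here $\theta=\int_t^{t_*}p\,dt'-\pi/4+\theta_1/j$, where $\theta_1$ is a continuous function of $(t,G,z_j)$.

At $t=1$ we have $p=q$ and $p'=-g/q$. The interior solution is proportional to $\cos(qt-j\pi/2)$. With $\tilde q=q-j\pi/2$, the condition $F=0$ becomes
\begin{equation}
\sin(\tilde q+\theta)+\frac{g}{2q^3}\cos\tilde q\cos\theta=O(j^{-2}).
\end{equation}
Thus $\tilde q+\theta=l\pi-(g/2q^3)\cos^2\tilde q+O(j^{-2})$, and the integer $l$ is independent of $G$ by continuity. Define $I(G,z)=\sqrt z+\int_1^{t_*}\sqrt{z-G(t^2-1)}\,dt$. For some constants $C_j$ we then have
\begin{equation}
\label{eq:WKB}
j^2I(G,z_j)-C_j=-\theta_1-\frac{G}{4z_j^{3/2}}\left[1+(-1)^j\cos\left(2j\sqrt{z_j}\right)\right]+O(j^{-1}).
\end{equation}
In particular, $I(G,z(G))$ is constant. Since $\partial_zI>0$ and $\partial_GI<0$, it follows that $z'(G)>0$.

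Multiply Eq.~\eqref{eq:WKB} by $\varrho(G)e^{-2ij\sqrt{z_j}}$ and integrate over $G$, where $\varrho\ge0$ is a nonzero smooth function with compact support in $(1,2)$. The left-hand side of Eq.~\eqref{eq:WKB} and each of its derivatives are $O(j^2)$. Three integrations by parts show that its integral tends to zero.

On the right-hand side, the Riemann--Lebesgue lemma removes everything except one of the two exponentials in the cosine. This leaves $-\frac18(-1)^j\int\varrho\,Gz^{-3/2}dG\neq0$. The contradiction proves result (iii).

\section{Conclusion}
\label{sec:Conclusion}

We have shown that the small-cutoff expansion of the regularized pseudoharmonic oscillator determines its ground-state energy exactly, for every attractive interaction and every cutoff. The coefficients follow algebraically from one root of Eq.~\eqref{eq:kj}. Although they grow factorially, they yield the convergent bounds in Eq.~\eqref{eq:Pade}.

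These results hold on both sides of $\alpha=-1/4$. What changes there is the number of collapsing levels, which goes from one to infinity. For each of them we have found the limiting wave function, the expansion of the energy, and its large-order behaviour.

Two questions remain. The Stieltjes property holds for the ground state and fails for all high levels, but we have not determined where it first fails. In addition, the estimates of Sec.~\ref{sec:Small} are for fixed $j$. They do not cover the levels with $j$ of order $\ln(1/\delta)$, which for $\alpha<-1/4$ are expected to follow the zero-range spectrum of Refs.~\cite{Jonsell,Werner}.

\appendix

\section{Derivation of the small-cutoff expansion}
\label{App:Expansion}

For $\re a>0$ and $\re z>0$, Eq.~(13.4.4) of Ref.~\cite{DLMF} reads
\begin{equation}
\Gamma(a)U(a,b,z)=\int_0^\infty e^{-zp}p^{a-1}(1+p)^{b-a-1}dp .
\end{equation}
For $h>0$, the substitution $p=1/(e^{2hv}-1)$ gives
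\begin{equation}
\label{eq:Integral}
\Phi=t^{1/2+s}\int_0^\infty e^{-k^2v/2-t^2/(2v)}\,\mathcal R(hv)\frac{dv}{v^{1+s}},\qquad
\mathcal R(\xi)=\left(\frac{\xi}{\sinh\xi}\right)^{1+s}e^{-t^2(\xi\coth\xi-1)/(2v)}.
\end{equation}
For real $h$ and $t$ we have $|\mathcal R|\le1$ and $\mathcal R\to1$ as $h\to0$. Thus $|\Phi|\le2k^{\re s}\sqrt tK_{\re s}(kt)$ for $k>0$, which is the bound used for the wave functions.

For small $h\in\mathbb H$, we continue Eq.~\eqref{eq:Integral} by integrating along $\arg v=-\frac12\arg h$. Both $v$ and $\xi=hv$ then have arguments in $[-\pi/4,\pi/4]$. For $k^2$ and $t$ in small complex neighbourhoods of $k_j^2$ and $1$,
\begin{equation}
\left|e^{-k^2v/2-t^2/(2v)}\right|\le e^{-k_j^2|v|/4-1/(4|v|)}.
\end{equation}

At fixed $v$, $\mathcal R$ is even and holomorphic in a small disc $|\xi|\le\xi_0$, where it is bounded by $Ce^{1/(8|v|)}$. On the part of the contour with $|\xi|\ge\xi_0/2$, the quantity $(\xi\coth\xi-1)/v=h(\coth\xi-1/\xi)$ is bounded, so $|\mathcal R|\le Ce^{C|\xi|}$. By Cauchy's estimates, the Taylor remainder of $\mathcal R$ after $n$ terms in $\xi^2$ is at most
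\begin{equation}
C_n|hv|^{2n}e^{1/(8|v|)+C|hv|}
\end{equation}
on the whole contour. Its contribution to Eq.~\eqref{eq:Integral} is $O(g^n)$, so the expansion may be integrated term by term. Derivatives in $t$ and $k^2$ follow from Cauchy's formula. All constants are locally uniform in $\beta$.

At $t=1$, every term of $\Phi$ and $\Phi'$ is a finite combination of the integrals
\begin{equation}
J_l=\int_0^\infty v^{l-1-s}e^{-k^2v/2-1/(2v)}dv=2k^{s-l}K_{s-l}(k).
\end{equation}
These obey $k^2J_{l+1}=2(l-s)J_l+J_{l-1}$ and $\partial J_l/\partial k^2=-J_{l+1}/2$. They therefore reduce to $J_0$ and $J_{-1}$, whose ratio at $k=k_j$ is fixed by Eq.~\eqref{eq:kj}. At order $g^n$, the equation $\widetilde F=0$ is linear in $b_{j,n}$, with the nonzero coefficient $\partial_w\widetilde F$. In particular, each $b_{0,n}$ is a rational function of $s$, $k_0^2$, and $\mu$.

\section{Derivation of $b_{0,1}$ and $N_0$}
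\label{App:First}

Let $\phi=\phi_0/\phi_0(1)$ and $I_n=\int_1^\infty t^n\phi^2dt$. For $t\ge1$ we have $\phi''=Q\phi$, with $Q=k_0^2-\beta/t^2$. For any smooth function $f$,
\begin{equation}
\left[f(\phi'^2-Q\phi^2)-f'\phi\phi'+\tfrac12f''\phi^2\right]'=\left(\tfrac12f'''-2f'Q-fQ'\right)\phi^2 .
\end{equation}
We integrate this with $f=t$ and $f=t^3$, using $\phi'(1)=-\mu$ and $Q(1)=-q_0^2$, to obtain
\begin{equation}
2k_0^2I_0=D,\qquad6k_0^2I_2-(3+4\beta)I_0=D+2\mu+3 .
\end{equation}
Direct integration gives $\int_0^1\phi^2dt=D/(2q_0^2)$. Normalization therefore requires $\phi_0(1)^2=q_0^2k_0^2/(\beta D)$, which determines $N_0$.

If $\psi$ is the ground state at $g>0$, then $(w_0-q_0^2)\int\phi_0\psi\,dt=g\int_{|t|>1}(t^2-1)\phi_0\psi\,dt$. Letting $g\to0$ gives $b_{0,1}=2\phi_0(1)^2(I_2-I_0)$, which is Eq.~\eqref{eq:b1}.

\section{Derivation of the resonance width}
\label{App:Width}

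Let the subscripts $\pm$ refer to $h=\pm i\Omega$, and put $\eta=k^2/(4\Omega)$. At a common value of $w$, the functions $\chi_\pm$ solve the same equation. Their Wronskian can be read from Eq.~\eqref{eq:Asym}, and it equals $[\chi_+,\chi_-]=2ie^{-\pi\eta}$. By Stirling's formula,
\begin{align}
\label{eq:Wronskian}
[\Phi_+,\Phi_-]&=2i(4\Omega)^se^{-\pi\eta}\,\Gamma\!\left(\tfrac{1+s}{2}-i\eta\right)\Gamma\!\left(\tfrac{1+s}{2}+i\eta\right)\nonumber\\
&=4\pi i\,k^{2s}e^{-\pi k^2/(2\Omega)}\left[1+O(\Omega)\right],
\end{align}
uniformly for complex $k^2$ near $k_j^2$.

The two zeros satisfy $w_-=\bar w_+$ and $w_\pm=q_j^2+O(\Omega^2)$. At $w=w_+$ we have $u=[\lambda+O(\Omega^2)]\Phi_+$ for $t\ge1$, where $\lambda$ is the constant in $u=\lambda\Phi$ at $h=0$. Therefore
\begin{equation}
\widetilde F(w_+,-i\Omega)=\left[\lambda+O(\Omega^2)\right][\Phi_+,\Phi_-].
\end{equation}
On the other hand, $\widetilde F(w_-,-i\Omega)=0$ and $w_+-w_-=2i\gamma_j$. Using Eq.~\eqref{eq:Simple} at $h=0$, we get
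\begin{equation}
\widetilde F(w_+,-i\Omega)=2i\gamma_j\left[\frac1\lambda\int_0^\infty u^2dt+O(\Omega^2)\right].
\end{equation}
Equation~\eqref{eq:Phi} gives $\lambda^2/\int_0^\infty u^2dt=N_j^2/(2k_j^{2s})$. Equating the two expressions, and inserting $k^2=k_j^2+O(\Omega^2)$ in Eq.~\eqref{eq:Wronskian}, yields Eq.~\eqref{eq:Width}.

\section{Derivation of the hard-wall limit}
\label{App:Wall}

By complex conjugation we may assume that $\varphi\equiv\frac12\arg h$ lies in $[0,\pi/4]$. The function $\chi$ decays along the ray $t=1+\tau e^{-i\varphi}$. Integration by parts on this ray gives
\begin{equation}
\label{eq:Ray}
-\re\left[\chi'(1)\overline{\chi(1)}\right]=\int_0^\infty\left\{\cos\varphi\,|\chi_\tau|^2+\left[T(\tau)-\re(e^{-i\varphi}w)\right]|\chi|^2\right\}d\tau,
\end{equation}
where $T=\re(e^{-i\varphi}W)$. We have $T(0)=0$ and
\begin{equation}
T'(\tau)=2|g|\re(e^{2i\varphi}t)+2\beta\re(e^{-2i\varphi}t^{-3}).
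\end{equation}
Both real parts are positive for $\tau>0$. This is clear if $\varphi=0$, and otherwise it follows from $-\varphi<\arg t<0$. Thus $T\ge0$. By compactness in $\varphi$, for each $\epsilon>0$ there is $d_\epsilon>0$ such that $T\ge(|g|+\beta)d_\epsilon$ for $\tau\ge\epsilon$.

For $0\le\tau\le\epsilon$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\chi|^2\le X\equiv\frac2\epsilon\int_\epsilon^{2\epsilon}|\chi|^2d\tau+4\epsilon\int_0^\infty|\chi_\tau|^2d\tau .
\end{equation}
Suppose that $|w|\le6$, $\epsilon<1/6$, and $(|g|+\beta)d_\epsilon\ge6+1/(3\epsilon^2)$. Since $\cos\varphi>2/3$, the right-hand side of Eq.~\eqref{eq:Ray} is at least $[1/(6\epsilon)-6\epsilon]X>0$. Hence $\chi(1)\ne0$ and $\re[-\chi'(1)/\chi(1)]\ge1/(6\epsilon)-6\epsilon$. As $\epsilon$ is arbitrary, this proves Eq.~\eqref{eq:Wall}.

\section{Derivation of the phase inequalities}
\label{App:Phases}

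The coefficients $f$, $\Omega^2-\gamma^2$, and $\beta/t_0^3$ in Eq.~\eqref{eq:P} are nonnegative. For the first two terms, Eq.~\eqref{eq:Args} gives
\begin{equation}
\label{eq:TwoPhases}
0<\arg(-y/L)<\frac\pi2,\qquad-\frac\pi2<\arg(-y^2/L)<\frac\pi4 .
\end{equation}
The third term, divided by $L$, has argument
\begin{equation}
\Theta=\pi+2\arg y-\arg L+\arg(2t+t_0)-2\arg t .
\end{equation}
Since $\arg t<\arg(2t+t_0)<0$, the last two terms have a positive sum. Equation~\eqref{eq:TwoPhases} then gives $\Theta>-\pi/2$.

For the upper bound, let $\zeta=t_0/t$, which lies in the first quadrant and has $|\zeta|<1$. Then
\begin{equation}
\Theta=\frac\pi2+\left[2\arg(1-\zeta)+\arg(2+\zeta)\right]+\left[\arg t-\arg(-iL)\right].
\end{equation}
The first bracket is negative, because $\im\zeta/(1-\re\zeta)>\im\zeta/(2+\re\zeta)$. The second is negative, because $-iL=\gamma t+(B_0-\gamma t_0)$ with $B_0>\gamma t_0$, and $t$ lies in the fourth quadrant. Hence $|\Theta|<\pi/2$, and $\re(P/L)\ge0$ on the whole path.

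\end{document}
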